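# A short proof of the Daw–Pender batch-scaling construction of Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daw and Pender showed that ephemerally self-exciting processes with large batches converge to marked Hawkes processes. We give a three-step proof: write down the likelihood of the arrival times given the batches, observe that it converges by the law of large numbers, and apply Fatou's lemma. The proof covers every duration distribution and needs no stability condition. It also gives convergence of whole paths, and convergence of the arrival times in total variation.

## 1. The theorem

Both processes in the theorem are instances of one model. Fix a baseline rate $\mu>0$. Let $h=(h_1,h_2,\dots)$ be a random sequence of bounded, nonnegative, measurable functions on $[0,\infty)$, called *kernels*. The *process driven by $h$* has arrival times $A_1<A_2<\cdots$, with count and intensity

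$$
N_t=\#\{i\ge1: A_i\le t\},\qquad \lambda_t=\mu+\sum_{i=1}^{N_t}h_i(t-A_i).
$$

As usual, the intensity is the hazard rate of the next arrival. That is, with $A_0=0$,

$$
\mathbb P(A_{k+1}>s\mid h,A_1,\dots,A_k)
=\exp\Big(-\int_{A_k}^{s}\Big[\mu+\sum_{i=1}^k h_i(u-A_i)\Big]du\Big),\qquad s\ge A_k. \tag{1}
$$

Drawing the kernels in advance does not change the model. The first $k$ arrivals use only $h_1,\dots,h_{k-1}$, so for i.i.d. kernels $h_k$ is still a fresh draw at time $A_k$.

Now fix $\alpha>0$ and any distribution function $G$ on $[0,\infty)$, and put $\bar G=1-G$.

**The ephemerally self-exciting process** (the "$n$-GESEP" of [1, Definition 4.1], started empty). The $i$th arrival brings a batch of $B_i^n$ individuals. Its $j$th member stays active for a time $S_{ij}$, and each active individual adds $\alpha/n$ to the intensity. For each $n$, the $B_i^n$ are i.i.d. nonnegative integers. The $S_{ij}$ are i.i.d. with distribution $G$ and are independent of the batch sizes. This is the process $(\lambda^n,N^n)$ driven by

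$$
h_i^n(u)=\frac{\alpha}{n}\sum_{j=1}^{B_i^n}\mathbf 1\{S_{ij}>u\}.
$$

The definition in [1] includes the condition $\mathbb E B_1^n=O(n)$, which we also assume.

**The marked Hawkes process.** Let $M_1,M_2,\dots$ be i.i.d. marks in $[0,\infty)$. From now on, $(\lambda,N)$ denotes the process driven by

$$
h_i(u)=M_i\,\bar G(u).
$$

> **Theorem.** If $\alpha B_1^n/n\Rightarrow M_1$ as $n\to\infty$, then for every $t\ge0$,
> $$(\lambda^n_t,N^n_t)\Rightarrow(\lambda_t,N_t).$$

Here $\Rightarrow$ denotes convergence in distribution. This statement contains the main theorem of Daw and Pender [1, Theorem 4.1], who write $\eta^*$, $\eta_t(n)$, $N_t(n)$ and $N_{t,\lambda}$ for our $\mu$, $\lambda^n_t$, $N^n_t$ and $N_t$. They assert convergence of the two coordinates separately. They also assume that $M_1>0$ and that $B_1^n/n^2\to0$ in probability. We use neither assumption (the second follows from $\alpha B_1^n/n\Rightarrow M_1$).

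## 2. Previous work and what is new

The only earlier proof of the theorem that I know is the original one in [1]. It has two parts.

1. It treats the interarrival times by induction. The inductive step splits each individual's duration into three cases, integrates by parts against a density of $G$, and uses Taylor expansions with error terms inside expectations.
2. It then conditions on the arrival times and treats the intensity through a further generating-function expansion.

Several related results and ideas deserve credit.

- When arrivals do not depend on the queue, batch-scaled infinite-server queues converge to shot noise. See de Graaf, Scheinhardt and Boucherie [2] and, for almost sure convergence, Daw, Fralix and Pender [3]. Step 2 below is the law of large numbers that underlies such limits.
- Viewing ephemeral excitation as a random kernel is mentioned in [1] and developed by Baars, Laeven and Mandjes [4].
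- The likelihood in Step 1 is classical [5, Section 7.2]. We derive it directly from (1).
- There are general convergence criteria for point processes in terms of their compensators or intensities [6, 7]. Continuity of Hawkes processes in the kernel has been proved by Poisson embedding [8, 9]. We use none of these results.

**What is new** is the proof. Conditioning on the kernels turns the feedback between arrivals and intensity into an explicit finite product, and one passage to the limit then handles the count and the intensity together. The same argument gives the stronger forms of convergence in Section 4, which are not stated in [1].

Besides Fatou's lemma, the proof uses two textbook facts [10, Theorems 25.6 and 20.6].

- **Skorokhod representation on the line.** If real random variables satisfy $X_n\Rightarrow X$, then variables with the same laws can be defined on one probability space so that $X_n\to X$ almost surely.
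- **Glivenko–Cantelli.** The empirical distribution function of an i.i.d. sample from any distribution on the line converges uniformly, almost surely, to the true distribution function.

The statement of the theorem presupposes that the counts $N^n_t$ and $N_t$ are finite. This routine fact is checked in the Appendix.

## 3. Proof of the theorem

Write $\|\cdot\|$ for the supremum norm, and fix $t\ge 0$.

**Step 1: the likelihood.** Let $\mathcal X$ be the set of finite lists $a=(a_1<\dots<a_k)$ in $(0,t]$, and write $|a|=k$. Let $da$ be Lebesgue measure on the lists of each length, with mass one on the empty list. Put

$$
\ell(s,a)=\mu+\sum_{i:\,a_i\le s}h_i(s-a_i),\qquad
p(a)=e^{-\int_0^t\ell(s,a)\,ds}\prod_{m=1}^{|a|}\Big(\mu+\sum_{i<m}h_i(a_m-a_i)\Big).
$$

By (1), $p(a)$ is the product of the successive conditional densities of $A_1,\dots,A_k$ at $a_1,\dots,a_k$ and the conditional probability that $A_{k+1}>t$. So $p$ is the density, given $h$, of the list of arrivals in $(0,t]$. Hence, for measurable $f\ge0$,

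$$
\mathbb E f(\lambda_t,N_t)=\mathbb E\int_{\mathcal X}f\big(\ell(t,a),|a|\big)\,p(a)\,da. \tag{2}
$$

The same formula holds for $(\lambda^n_t,N^n_t)$, with $\ell_n$ and $p_n$ built from $h^n$. The right side of (2) depends only on the law of the kernel sequence, so we may couple the sequences $h^n$ and $h$ as we please.

**Step 2: the kernels converge.** Use the Skorokhod representation, independently for each $i$, to arrange that $\alpha B_i^n/n\to M_i$ almost surely. Use one independent array $(S_{ij})$ for all $n$. Let

$$
\bar G_{i,b}(u)=\frac1b\sum_{j=1}^b\mathbf 1\{S_{ij}>u\},\qquad \bar G_{i,0}=0 .
$$

Then $h_i^n=(\alpha B_i^n/n)\,\bar G_{i,B_i^n}$. Therefore, almost surely, for every $i$,

$$
\|h_i^n-h_i\|\le\Big|\frac{\alpha B_i^n}{n}-M_i\Big|+M_i\,\big\|\bar G_{i,B_i^n}-\bar G\big\|\longrightarrow0 .
$$

Indeed, if $M_i=0$ the last term is zero. If $M_i>0$, then $B_i^n\to\infty$ and Glivenko–Cantelli applies.

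Each list $a$ involves only finitely many kernels. So, almost surely, for every $a\in\mathcal X$,

$$
\|\ell_n(\cdot,a)-\ell(\cdot,a)\|\to0\qquad\text{and}\qquad p_n(a)\to p(a). \tag{3}
$$

**Step 3: Fatou's lemma.** Let $f:\mathbb R^2\to[0,1]$ be continuous. By (2), (3) and Fatou's lemma for the measure $\mathbb P\otimes da$,

$$
\liminf_{n\to\infty}\mathbb E f(\lambda^n_t,N^n_t)\ \ge\ \mathbb E f(\lambda_t,N_t).
$$

The same inequality for $1-f$ gives the matching upper bound on the limit superior. Thus $\mathbb E f(\lambda^n_t,N^n_t)\to\mathbb E f(\lambda_t,N_t)$, which proves the theorem. $\blacksquare$

## 4. Stronger conclusions from the same argument

> **Corollary.** Under the hypothesis of the theorem, the following hold for every $t>0$.
>
> (a) The law of the list $\mathbf A^n$ of arrival times in $(0,t]$ converges in total variation to the law of the corresponding Hawkes list $\mathbf A$.
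>
> (b) $(\lambda^n,N^n)\Rightarrow(\lambda,N)$ in $D([0,t],\mathbb R^2)$ with the Skorokhod $J_1$ topology, and all finite-dimensional distributions converge.

*Proof.* (a) This is Scheffé's argument. By Step 1, for every measurable $C\subseteq\mathcal X$,

$$
\mathbb P(\mathbf A\in C)-\mathbb P(\mathbf A^n\in C)\le\mathbb E\int_{\mathcal X}(p-p_n)^+\,da .
$$

Taking complements gives the same bound for the absolute difference. The bound does not depend on $C$. It tends to zero by (3) and dominated convergence, since $(p-p_n)^+\le p$ and $\mathbb E\int p\,da=1$.

(b) Let $F$ be a measurable $[0,1]$-valued function on $D([0,t],\mathbb R^2)$ that is continuous for the supremum norm. In (2), replace $f(\ell(t,a),|a|)$ by the value of $F$ on the path

$$
s\mapsto\big(\ell(s,a),\ \#\{i:a_i\le s\}\big).
$$

The convergence in (3) is uniform in $s$, so Step 3 gives $\mathbb EF(\lambda^n,N^n)\to\mathbb EF(\lambda,N)$. This covers every $J_1$-continuous $F$, and every $F$ that is a continuous function of finitely many coordinates. $\blacksquare$

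## 5. Comparison with other routes

**Conditioning on the arrival times.** The original proof conditions on the arrival times. This is delicate, because the arrival times carry information about the marks. For example, given $A_1=a_1$ and $A_2=a_2$, the law of $M_1$ is reweighted in proportion to

$$
\big(\mu+M_1\bar G(a_2-a_1)\big)\exp\Big(-M_1\int_0^{a_2-a_1}\bar G(u)\,du\Big).
$$

In (2), all of this dependence is carried by $p(a)$. The list $a$ is just a variable of integration, and the kernels keep their i.i.d. law. This is why we need no induction on the arrivals, no density for $G$, no expansions, and no separate argument for the intensity.

**Poisson embedding and an integral inequality.** The standard way to compare two Hawkes processes is to drive both with one Poisson random measure and bound $\mathbb E|\lambda^n_t-\lambda_t|$ by a renewal or Gronwall inequality [8, 9]. Besides that machinery, this needs the kernels to converge in mean, which the hypotheses do not imply.

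For example, let $B_1^n=n^2$ with probability $1/n$, and $B_1^n=n$ otherwise. Then $\mathbb EB_1^n=2n-1$ and the theorem applies with $M_1=\alpha$. However, $\mathbb Eh_1^n(u)\to2\alpha\bar G(u)$, while $h_1(u)=\alpha\bar G(u)$. That route therefore needs an additional truncation or conditioning step to reach the full theorem. The proof in Section 3 uses no moment estimates.

## Appendix: the counts are finite

This is the only place where $\mathbb EB_1^n=O(n)$ is used. We have $\|h_i^n\|\le\alpha B_i^n/n$ and $\|h_i\|\le M_i$. Fatou's lemma gives $\mathbb EM_1\le\liminf_n\alpha\,\mathbb EB_1^n/n<\infty$. So in either model the kernel norms are i.i.d. with finite mean.

Write $h$ for the kernels of either model. By the strong law of large numbers, there is almost surely a finite $c=c(h)$ such that

$$
\mu+\sum_{i=1}^k\|h_i\|\le c\,(k+1)\qquad\text{for all }k\ge0 .
$$

By (1), given $h$ and $A_1,\dots,A_k$, the gap $A_{k+1}-A_k$ is stochastically at least as large as an exponential variable of rate $c(k+1)$. Hence

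$$
\mathbb E\big[e^{-A_k}\mid h\big]\le\prod_{j=1}^k\Big(1+\frac1{cj}\Big)^{-1}\longrightarrow0 .
$$

Since $A_k$ is increasing, $A_k\to\infty$ almost surely. $\blacksquare$
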